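\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Beurling}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}
\newcommand{\normN}{\norm{N}_{B^{n-1/p}_{p,p}(\partial\Omega)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Sobolev regularity of the Beurling transform on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a bounded Lipschitz domain whose unit normal lies in $B^{n-1/p}_{p,p}(\partial\Omega)$. We give a short proof of Prats' theorem that the Beurling transform of $\chi_\Omega$ belongs to $W^{n,p}(\Omega)$ and that, for $p>2$, the truncated Beurling transform is bounded on this space. The proof consists of integrating by parts along the boundary and applying H\"older's inequality. It makes the original assumption of $C^{n-1,1}$ parameterizations unnecessary, and it gives polynomial bounds for the iterates of the transform.
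\end{abstract}

\section{Introduction}
The Beurling transform is the singular integral
$$\Beurling f(z)=-\frac1\pi\,{\rm p.v.}\int_\C\frac{f(w)}{(z-w)^2}\,dA(w),$$
where $dA$ is area measure. For $1<p<\infty$ it preserves $L^p(\C)$ and all the Sobolev spaces $W^{n,p}(\C)$. Its truncation $\Beurling_\Omega f=\Beurling(\chi_\Omega f)|_\Omega$ to a domain $\Omega$ is sensitive to the shape of the boundary. If $\Omega$ is a polygon, for instance, then $\partial\Beurling\chi_\Omega$ has a pole at every vertex, so $\Beurling_\Omega1\notin W^{1,2}(\Omega)$.

For smoothness $0<s\le1$ and $sp>1$, Cruz and Tolsa \cite{CT} found that $\Beurling\chi_\Omega\in W^{s,p}(\Omega)$ whenever the outward unit normal $N$ is in $B^{s-1/p}_{p,p}(\partial\Omega)$, and Tolsa \cite{Tol} obtained the converse for sufficiently flat domains. When $sp>2$, the $T(1)$ theorem of Cruz, Mateu and Orobitg \cite{CMO} then gives the boundedness of $\Beurling_\Omega$.

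Prats \cite{Pra} extended the sufficiency to every integer order of smoothness. The purpose of this note is to give a simpler proof of his two main results.

\begin{theorem}\label{thmChar}
Let $n\in\N$ and $1<p<\infty$. If $\Omega$ is a bounded Lipschitz domain and $N\in B^{n-1/p}_{p,p}(\partial\Omega)$, then
$$\norm{\Beurling\chi_\Omega}_{W^{n,p}(\Omega)}\le C\normN .$$
The constant depends only on $n$, $p$, $\diam(\Omega)$ and the Lipschitz character of $\Omega$.
\end{theorem}

\begin{theorem}\label{thmBounded}
If in addition $p>2$, then, with a constant of the same kind,
$$\norm{\Beurling_\Omega f}_{W^{n,p}(\Omega)}\le C\normN\norm{f}_{W^{n,p}(\Omega)}\qquad\mbox{for all }f\in W^{n,p}(\Omega).$$
\end{theorem}

In \cite{Pra}, Theorem \ref{thmChar} has the further hypothesis that the boundary has $C^{n-1,1}$ parameterizations. The proof there compares $\Omega$, at every Whitney cube, with a domain bounded by a polynomial graph. It requires a study of those model domains, Dorronsoro's description of Besov spaces to sum the errors, a localization, and a comparison of the Besov norm of $N$ with those of the local graphs. Theorem \ref{thmBounded} is then derived from the $T(P)$ theorem of Prats and Tolsa \cite{PT}, which Di Plinio, Green and Wick \cite{DGW} have since generalized.

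We use none of these tools. If $\tau=iN$ is the unit tangent and $s$ is arc length, then
\begin{equation}\label{eqKey}
\partial^n\Beurling\chi_\Omega(z)=-\frac1{2\pi i}\int_{\partial\Omega}\frac{h(w)-h(\xi)}{(w-z)^2}\,dw,
\qquad h=\Big(\bar\tau\frac d{ds}\Big)^{n-1}\bar\tau^2,
\end{equation}
for $z\in\Omega$ and $\xi\in\partial\Omega$. The function $h$ is in $B^{1-1/p}_{p,p}(\partial\Omega)$. With $\xi$ chosen near $z$, one can put absolute values inside the integral, and Theorem \ref{thmChar} follows. Keeping a function $f$ in the same computation gives Theorem \ref{thmBounded}.

For his work on the Beltrami equation \cite{PraQC}, Prats also needed the iterates $\Beurling^m_\Omega f=\Beurling^m(\chi_\Omega f)|_\Omega$. One more integration by parts takes care of them.

\begin{theorem}\label{thmIterates}
In the setting of Theorem \ref{thmChar}, suppose that the arc length derivatives of $N$ of order at most $n-1$ are bounded by $\Lambda$. Then for every $m\in\N$
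$$\norm{\Beurling^m\chi_\Omega}_{W^{n,p}(\Omega)}\le C\,m^{n+1}\Big(\normN+m^{n-1}\Big),$$
where $C$ may now depend on $\Lambda$ as well, but not on $m$. If $p>2$, the same bound holds for the norm of $\Beurling^m_\Omega$ as an operator on $W^{n,p}(\Omega)$.
\end{theorem}

By the chain rule, $\Lambda$ is controlled by the $C^{n-1,1}$ norms of the parameterizations, on which the corresponding constants in \cite{Pra} depend. It is always finite when $p>2$. Thus Theorem \ref{thmIterates} contains the bounds for the iterates in \cite{Pra}, which have $C_\epsilon(1+\epsilon)^m$ in place of $m^{n-1}$.

Several ingredients have earlier sources. The case $n=1$ of \eqref{eqKey} is in \cite[Section 3]{Tol}, where it is used for the converse problem. Differentiating a Cauchy integral by integrating by parts is classical in the H\"older theory of $\Beurling_\Omega$, see Vekua \cite[Chapter I]{Vek}. The work closest in method is that of Pan and Zhang \cite{PZ}, who use an inductive formula for the Cauchy integral to bound $\Beurling_\Omega$ on weighted $W^{n,p}$ spaces, under the stronger assumption of a $W^{n+1,\infty}$ boundary. Lemma \ref{lemOsc} adapts the usual estimate for the gradient of a Poisson integral \cite[Chapter V]{Ste}; for Besov estimates of Cauchy integrals on chord-arc curves, see Wei and Zinsmeister \cite[Section 5.4]{WZ}. Lemma \ref{lemProduct} is an inequality of Moser type, which we prove by Meyer's telescoping argument \cite{Mey}. Our contribution is to show that these elementary devices suffice under the Besov hypothesis, for every $n$ and for every iterate.

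The note is organized as follows. Section \ref{secPrelim} lists the standard facts that we use and proves two lemmas on Besov functions. Theorems \ref{thmChar}, \ref{thmBounded} and \ref{thmIterates} are proved in Subsections \ref{secChar}, \ref{secBounded} and \ref{secIterates}, respectively.

\section{Preliminaries}\label{secPrelim}
\subsection{Notation and standard facts}

{\bf On constants:}
We fix $n\in\N$, $1<p<\infty$ and a bounded $(\delta,R)$-Lipschitz domain $\Omega$. This means that, in a suitably rotated square of side $2R$ centered at any boundary point, $\Omega$ is the region above a graph with Lipschitz constant at most $\delta$. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, $p$, $\delta$, $R$ and $\diam(\Omega)$, unless we say otherwise.

{\bf On the boundary:}
We write $\Gamma=\partial\Omega$, oriented so that $\Omega$ lies on the left, and $\sigma$ for its length measure. It consists of $\lesssim1$ Jordan curves, with lengths $\approx1$ and mutual distances $\gtrsim1$. Their arc length parameterizations are bi-Lipschitz maps of circles, with constants $\lesssim 1$. Moreover, $\sigma(\Gamma\cap B(\xi,r))\approx r$ for $\xi\in\Gamma$ and $0<r\le\diam(\Omega)$. For $z\in\Omega$ put $d(z)=\dist(z,\Gamma)$ and $E_z=\Gamma\cap B(z,2d(z))$. Then
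\begin{equation}\label{eqAhlfors}
\sigma(E_z)\approx d(z),\qquad \int_\Gamma\frac{d\sigma(w)}{|w-z|^{1+t}}\lesssim_t d(z)^{-t}\quad\mbox{for }t>0,
\end{equation}
the second estimate by summing over dyadic annuli.

{\bf On derivatives:}
For a multiindex $\alpha$ we write $D^\alpha=\partial^{\alpha_1}\bar\partial^{\alpha_2}$. For a function $h$ on $\Gamma$, the symbols $h'$ and $h^{(k)}$ denote derivatives with respect to arc length. We set
$$u=\bar\tau=-i\bar N,\qquad g=u^2,\qquad Lh=u\,h'.$$
Thus $|u|=1$, $dw=\tau\,d\sigma$ and $d\bar w=g\,dw$. The operator $L$ obeys the Leibniz rule, and the chain rule gives
\begin{equation}\label{eqChain}
LF=\partial F+g\,\bar\partial F\qquad\mbox{if $F$ is smooth near }\Gamma.
\end{equation}
Since $Lh\,dw=h'\,d\sigma$ and the components of $\Gamma$ are closed curves,
\begin{equation}\label{eqParts}
\int_\Gamma Lh\,dw=0\qquad\mbox{if $h$ is absolutely continuous on }\Gamma.
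\end{equation}

{\bf On Green's formula:}
For $f\in C^\infty_c(\C)$, Green's formula says that, as distributions in $\C$,
\begin{equation}\label{eqGreen}
\partial(\chi_\Omega f)=\chi_\Omega\,\partial f-\frac i2\,f\,d\bar w|_\Gamma,\qquad
\bar\partial(\chi_\Omega f)=\chi_\Omega\,\bar\partial f+\frac i2\,f\,dw|_\Gamma .
\end{equation}

{\bf On Sobolev spaces:}
We use the norm $\norm{f}_{L^p(\Omega)}+\sum_{|\alpha|=n}\norm{D^\alpha f}_{L^p(\Omega)}$ on $W^{n,p}(\Omega)$. As $\Omega$ is Lipschitz, this norm controls the derivatives of intermediate order, and the restrictions of functions in $C_c^\infty(\C)$ are dense.

{\bf On the Beurling transform:}
The operator $\Beurling$ is bounded on $L^p(\C)$. For Theorem \ref{thmIterates} we also need that
\begin{equation}\label{eqIterate}
\Beurling^mf=\frac{(-1)^mm}{\pi}\,{\rm p.v.}\,\frac{\bar z^{m-1}}{z^{m+1}}*f,\qquad \norm{\Beurling^m}_{L^p\to L^p}\le C_p\,m^2
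\end{equation}
(see \cite[Section 4.2 and Corollary 4.5.1]{AIM}).

\subsection{Besov spaces on the boundary}
As in \cite{Pra}, the space $B^s_{p,p}(\Gamma)$ is defined through arc length, so on each component it is a periodic Besov space. We recall its two usual descriptions; see \cite[Chapter 3]{ST}. The first uses differences. Writing
$$[h]=\left(\int_\Gamma\int_\Gamma\frac{|h(w)-h(\xi)|^p}{|w-\xi|^p}\,d\sigma(w)\,d\sigma(\xi)\right)^{1/p},$$
we have
\begin{equation}\label{eqDifferences}
\norm{h}_{B^{n-1/p}_{p,p}(\Gamma)}\approx\sum_{k=0}^{n-1}\Big(\|h^{(k)}\|_{L^p(\Gamma)}+[h^{(k)}]\Big).
\end{equation}
It is clear from the definition that
\begin{equation}\label{eqLeibniz}
[h_1h_2]\le\norm{h_1}_{L^\infty}[h_2]+\norm{h_2}_{L^\infty}[h_1].
\end{equation}

The second uses Fourier series on each component. Fix $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $j\ge0$ let $S_j$ multiply the $l$-th Fourier coefficient by $\psi(2^{-j}l)$, and let $S_{-1}=0$. These operators are uniformly bounded on $L^q$ for $1\le q\le\infty$, and for $s>0$
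\begin{equation}\label{eqLP}
\norm{h}_{B^s_{p,p}}^p\approx_s\sum_{j\ge0}2^{jsp}\norm{S_jh-S_{j-1}h}_{L^p}^p .
\end{equation}
Moreover, if $v_j$ are arbitrary trigonometric polynomials of degree at most $c2^j$, then
\begin{equation}\label{eqSynthesis}
\Big\|\sum_{j\ge0}v_j\Big\|_{B^s_{p,p}}^p\lesssim_{c,s}\sum_{j\ge0}2^{jsp}\norm{v_j}_{L^p}^p .
\end{equation}
This follows from \eqref{eqLP} and Young's inequality for sequences, because $S_k-S_{k-1}$ annihilates $v_j$ unless $j\ge k-C_c$. We will also use Bernstein's inequality: $\|v'\|_{L^q}\lesssim\nu\norm{v}_{L^q}$ for a trigonometric polynomial $v$ of degree $\nu$ and $1\le q\le\infty$.

From now on we assume that
$$\norm{N}:=\normN<\infty.$$
In particular, $u^{(k)}$ is absolutely continuous for $k\le n-2$. Note that $\norm{N}\gtrsim1$, because $|N|=1$.

\subsection{Two estimates for Besov functions}

\begin{lemma}\label{lemOsc}
For $h\in L^1(\Gamma)$ and $z\in\Omega$, let
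$$\omega h(z)=\frac1{\sigma(E_z)}\int_{E_z}\int_\Gamma\frac{|h(w)-h(\xi)|}{|w-z|^2}\,d\sigma(w)\,d\sigma(\xi).$$
Then $\norm{\omega h}_{L^p(\Omega)}\lesssim[h]$.
\end{lemma}

\begin{proof}
Split the exponent as $2=(1+\frac1{2p})+(1-\frac1{2p})$. H\"older's inequality and \eqref{eqAhlfors} with $t=\frac1{2(p-1)}$ give
$$\left(\int_\Gamma\frac{|h(w)-h(\xi)|}{|w-z|^2}\,d\sigma(w)\right)^p\lesssim d(z)^{-1/2}\int_\Gamma\frac{|h(w)-h(\xi)|^p}{|w-z|^{p+1/2}}\,d\sigma(w).$$
If $\xi\in E_z$ and $w\in\Gamma$, then $|z-\xi|\le2d(z)\le2|w-z|$, and hence $|w-\xi|+|z-\xi|\le5|w-z|$. Averaging in $\xi$, and using Jensen's inequality and $\sigma(E_z)\approx d(z)$, we get
$$\omega h(z)^p\lesssim\int_\Gamma\int_\Gamma\frac{|h(w)-h(\xi)|^p\,d\sigma(w)\,d\sigma(\xi)}{|z-\xi|^{3/2}\,(|w-\xi|+|z-\xi|)^{p+1/2}} .$$
It remains to integrate in $z$. In polar coordinates centered at $\xi$,
\[
\int_\C\frac{dA(z)}{|z-\xi|^{3/2}(|w-\xi|+|z-\xi|)^{p+1/2}}
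=\int_0^\infty\frac{2\pi\rho^{-1/2}\,d\rho}{(|w-\xi|+\rho)^{p+1/2}}=\frac{C_p}{|w-\xi|^p}.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{monomial} is a product $M=u^{(k_1)}\cdots u^{(k_r)}$ with $0\le r\le2n$, $k_i\ge0$ and $k_1+\dots+k_r\le n-1$. The empty product is $1$.
\end{definition}

\begin{lemma}\label{lemProduct}
Every monomial satisfies $\norm{M}_{L^p(\Gamma)}+[M]\lesssim\norm{N}$.
\end{lemma}

For a $C^{n-1,1}$ boundary all the factors are bounded, so the lemma is immediate from \eqref{eqDifferences} and \eqref{eqLeibniz} if the constant may depend on their bounds. The following proof uses only $|u|=1$.

\begin{proof}
We may assume that $r\ge1$ and work on one component of $\Gamma$. Put
$$u_j=S_ju-S_{j-1}u,\qquad M_j=(S_ju)^{(k_1)}\cdots(S_ju)^{(k_r)}.$$
For $k\le n-1$, Bernstein's inequality and \eqref{eqLP} give $\sum_j\|u_j^{(k)}\|_{L^p}<\infty$. Hence $(S_ju)^{(k)}\to u^{(k)}$ and $M=\sum_{j\ge0}(M_j-M_{j-1})$ almost everywhere. Now
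$$M_j-M_{j-1}=\sum_{i=1}^r u_j^{(k_i)}\prod_{l<i}(S_ju)^{(k_l)}\prod_{l>i}(S_{j-1}u)^{(k_l)}$$
is a trigonometric polynomial of degree at most $r2^{j+1}$. Since $\norm{S_ju}_{L^\infty}\lesssim1$, Bernstein's inequality applied to each factor yields
$$\norm{M_j-M_{j-1}}_{L^p}\lesssim2^{j(n-1)}\norm{u_j}_{L^p}.$$
By \eqref{eqSynthesis} and \eqref{eqLP},
\[
\norm{M}_{B^{1-1/p}_{p,p}}^p\lesssim\sum_{j\ge0}2^{j(n-1/p)p}\norm{u_j}_{L^p}^p\lesssim\norm{N}^p.\qedhere
\]
\end{proof}

\section{The truncated transform}
\subsection{The characteristic function}\label{secChar}
For $h\in L^1(\Gamma)$, consider the derivative of its Cauchy integral,
$$\K h(z)=\frac1{2\pi i}\int_\Gamma\frac{h(w)}{(w-z)^2}\,dw,\qquad z\in\Omega.$$
This function is holomorphic in $\Omega$.

\begin{lemma}\label{lemK}
The following statements hold in $\Omega$.
\begin{enumerate}
\item[(a)] $\K1=0$, and $\norm{\K h}_{L^p(\Omega)}\lesssim[h]$ for $h\in L^1(\Gamma)$.
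\item[(b)] $\partial\K h=\K(Lh)$ if $h$ is absolutely continuous.
\item[(c)] For $f\in C_c^\infty(\C)$,
$$\partial\Beurling_\Omega f=\Beurling_\Omega(\partial f)-\K(gf),\qquad \bar\partial\Beurling_\Omega f=\Beurling_\Omega(\bar\partial f)+\K f.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying \eqref{eqChain} and \eqref{eqParts} to $w\mapsto(w-z)^{-1}$ gives $\K1=0$. Therefore $\K h(z)=\K(h-h(\xi))(z)$ for almost every $\xi\in\Gamma$. Averaging over $\xi\in E_z$ we obtain $|\K h(z)|\le\omega h(z)$, and Lemma \ref{lemOsc} applies.

(b) Applying \eqref{eqParts} to $w\mapsto h(w)(w-z)^{-2}$ gives
$$\K(Lh)(z)=\frac1{2\pi i}\int_\Gamma\frac{2h(w)}{(w-z)^3}\,dw=\partial\K h(z).$$

(c) Convolve the compactly supported distributions in \eqref{eqGreen} with $-\frac1\pi\,{\rm p.v.}\,z^{-2}$. Convolution commutes with derivatives. Off $\Gamma$, the convolution with a measure carried by $\Gamma$ is the ordinary integral of the kernel against that measure. Since $d\bar w=g\,dw$, the boundary terms are $-\K(gf)$ and $\K f$.
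\end{proof}

\begin{proof}[Proof of Theorem \ref{thmChar}]
Take $f=1$ near $\overline\Omega$ in Lemma \ref{lemK}(c). In $\Omega$ we get $\bar\partial\Beurling\chi_\Omega=0$ and $\partial\Beurling\chi_\Omega=-\K g$. For $k\le n-1$, the Leibniz rule shows that $L^kg$ is a sum of $(k+1)!$ monomials, each with $k+2$ factors and $k$ derivatives in total. In particular, $L^kg$ is absolutely continuous for $k\le n-2$. We can thus apply Lemma \ref{lemK}(b) $n-1$ times, which gives
$$\partial^n\Beurling\chi_\Omega=-\K(L^{n-1}g).$$
This is \eqref{eqKey}. By Lemmas \ref{lemK}(a) and \ref{lemProduct},
$$\norm{\partial^n\Beurling\chi_\Omega}_{L^p(\Omega)}\lesssim[L^{n-1}g]\lesssim\norm{N}.$$
The other derivatives of order $n$ vanish, and $\norm{\Beurling\chi_\Omega}_{L^p}\lesssim|\Omega|^{1/p}\lesssim\norm{N}$.
\end{proof}

\subsection{Boundedness for $p>2$}\label{secBounded}
We need two more classical facts. The first is Gagliardo's trace inequality for Lipschitz domains \cite{Gag}:
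\begin{equation}\label{eqTrace}
\norm{F}_{L^p(\Gamma)}+[F]\lesssim\norm{F}_{W^{1,p}(\Omega)}\qquad\mbox{for }F\in C_c^\infty(\C).
\end{equation}
The second is the one-dimensional Sobolev embedding, which applies when $1-\frac1p>\frac1p$:
\begin{equation}\label{eqEmbedding}
\norm{h}_{L^\infty(\Gamma)}\lesssim\norm{h}_{L^p(\Gamma)}+[h]\qquad\mbox{for }p>2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmBounded}]
By density and the $L^p$ continuity of $\Beurling_\Omega$, we may assume that $f\in C_c^\infty(\C)$. Let $|\alpha|=n$. Move the derivatives inside $\Beurling_\Omega$ one at a time by Lemma \ref{lemK}(c), and differentiate the boundary terms using $\partial\K=\K L$ and $\bar\partial\K=0$. This expresses $D^\alpha\Beurling_\Omega f-\Beurling_\Omega D^\alpha f$ as a sum of at most $n$ terms
$$\pm\K\big(L^{k-1}(g^eD^\beta f)\big),\qquad 1\le k\le n,\quad|\beta|=n-k,\quad e\in\{0,1\}.$$
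By the Leibniz rule and \eqref{eqChain}, $L^{k-1}(g^eD^\beta f)$ is a sum of at most $C_n$ products $M\,D^\lambda f$, where $M$ is a monomial and $|\lambda|\le n-1$. By \eqref{eqLeibniz} and \eqref{eqEmbedding}, followed by Lemma \ref{lemProduct} and \eqref{eqTrace},
$$[M\,D^\lambda f]\lesssim\big(\norm{M}_{L^p(\Gamma)}+[M]\big)\big(\|D^\lambda f\|_{L^p(\Gamma)}+[D^\lambda f]\big)\lesssim\norm{N}\norm{f}_{W^{n,p}(\Omega)}.$$
Lemma \ref{lemK}(a) now bounds the boundary terms in $L^p(\Omega)$. The $L^p$ boundedness of $\Beurling$ takes care of $\Beurling_\Omega D^\alpha f$ and $\Beurling_\Omega f$.
\end{proof}

\subsection{The iterates}\label{secIterates}
In this subsection the implicit constants may also depend on $\Lambda$. They do not depend on $m$ or on the index $a$ below. For integers $a,k\ge0$, let
$$\K_{a,k}h(z)=\frac1{2\pi i}\int_\Gamma\frac{(\overline{w-z})^a}{(w-z)^{a+k+1}}\,h(w)\,dw,\qquad z\in\Omega,$$
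and let $\K_{-1,k}=0$. Then $\K_{0,1}=\K$, and
\begin{equation}\label{eqDerivK}
\partial\K_{a,k}=(a+k+1)\K_{a,k+1},\qquad\bar\partial\K_{a,k}=-a\,\K_{a-1,k+1}.
\end{equation}
If $k\ge1$ and $h$ is absolutely continuous, applying \eqref{eqParts} to $h(w)(\overline{w-z})^a(w-z)^{-a-k}$ and using \eqref{eqChain} we get
\begin{equation}\label{eqRecurrence}
\K_{a,k}h=\frac a{a+k}\,\K_{a-1,k}(gh)+\frac1{a+k}\,\K_{a,k-1}(Lh).
\end{equation}
The two coefficients add up to at most $1$, so this identity can be iterated without loss.

\begin{lemma}\label{lemIterates}
Let $a\ge0$ and $1\le k\le n$, and let $h\in W^{k-1,1}(\Gamma)$ be bounded. Then
$$\norm{\K_{a,k}h}_{L^p(\Omega)}\lesssim\max_H\big([H]+a\,[g]\norm{H}_{L^\infty}\big),$$
where $H$ runs over the functions obtained from $h$ by $k-1$ applications of $L$ and at most $a$ multiplications by $g$, in any order.
\end{lemma}

\begin{proof}
Let first $k=1$. The kernel of $\K_{a,1}$ has modulus at most $|w-z|^{-2}$. Subtracting $h(\xi)$ and averaging over $\xi\in E_z$ gives
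\begin{equation}\label{eqFreeze}
|\K_{a,1}h|\le\omega h+\norm{h}_{L^\infty}|\K_{a,1}1|.
\end{equation}
For $a\ge1$, use \eqref{eqRecurrence} for the function $1$ and then \eqref{eqFreeze} for the function $g$:
$$|\K_{a,1}1|\le|\K_{a-1,1}g|\le\omega g+|\K_{a-1,1}1|.$$
Since $\K_{0,1}1=0$, it follows that $|\K_{a,1}1|\le a\,\omega g$. Together with \eqref{eqFreeze} and Lemma \ref{lemOsc}, this settles the case $k=1$.

If $k\ge2$, then \eqref{eqRecurrence} gives
$$\norm{\K_{a,k}h}_{L^p(\Omega)}\le\max\big\{\norm{\K_{a-1,k}(gh)}_{L^p(\Omega)},\norm{\K_{a,k-1}(Lh)}_{L^p(\Omega)}\big\}.$$
Here $gh\in W^{k-1,1}(\Gamma)$ and $Lh\in W^{k-2,1}(\Gamma)$, because $u\in W^{n-1,\infty}(\Gamma)$. Repeating this step until the second index is $1$, we bound the left-hand side by the largest of the norms $\norm{\K_{b,1}H}_{L^p(\Omega)}$ with $b\le a$ and $H$ as in the statement. The case $k=1$ concludes the proof. (If some $H$ is unbounded, the claim is trivial for $a\ge1$, and for $a=0$ one uses Lemma \ref{lemK}(a).)
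\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIterates}]
Let $f\in C_c^\infty(\C)$ and put
$$\Theta(f)=\sum_{|\lambda|\le n-1}\big(\|D^\lambda f\|_{L^\infty(\Gamma)}+[D^\lambda f]\big).$$
Convolving \eqref{eqGreen} with the kernel in \eqref{eqIterate}, as in Lemma \ref{lemK}(c), we find that
\begin{align*}
\partial\Beurling^m_\Omega f&=\Beurling^m_\Omega(\partial f)+(-1)^mm\,\K_{m-1,1}(gf),\\
\bar\partial\Beurling^m_\Omega f&=\Beurling^m_\Omega(\bar\partial f)-(-1)^mm\,\K_{m-1,1}f.
\end{align*}
Let $|\alpha|=n$. By these identities and \eqref{eqDerivK}, $D^\alpha\Beurling^m_\Omega f-\Beurling^m_\Omega D^\alpha f$ is a linear combination, with coefficients of size $\lesssim m^n$, of at most $n$ terms
$$\K_{a,k}(g^eD^\beta f),\qquad 0\le a<m,\quad1\le k\le n,\quad|\beta|=n-k,\quad e\in\{0,1\}.$$

We apply Lemma \ref{lemIterates} to $h=g^eD^\beta f$. For smooth $F$ and absolutely continuous $M$,
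$$L(u^JMF)=J\,u^Ju'MF+u^{J+1}M'F+u^JM\,\partial F+u^{J+2}M\,\bar\partial F,$$
while multiplication by $g$ only raises $J$ by $2$. Hence each $H$ in the lemma is a sum of at most $C_n$ terms
$$T=c\,u^JM\,D^\lambda f,\qquad M=u^{(k_1)}\cdots u^{(k_r)},$$
where every $k_i\ge1$, $k_1+\dots+k_r+|\lambda|\le n-1$, $0\le J\le2(m+n)$ and $|c|\lesssim m^r$. Since $\norm{M}_{L^\infty}\lesssim1$ and $[u^J]\le J[u]$, inequality \eqref{eqLeibniz} gives
$$[T]+m\,[g]\norm{T}_{L^\infty}\lesssim m^r\big(1+m[u]+[M]\big)\,\Theta(f).$$
We claim that the factor in front of $\Theta(f)$ is $\lesssim m\norm{N}+m^n$.
\begin{itemize}
\item If $r=0$, then $[M]=0$ and $[u]\lesssim\norm{N}$, so the factor is $\lesssim m\norm{N}$.
\item If $r=1$, then $n\ge2$, so $u$ is Lipschitz and $[u]\lesssim1$. Also $[M]\lesssim\norm{N}$, so the factor is $\lesssim m^2+m\norm{N}$.
\item If $r\ge2$, then every $k_i\le n-2$, so both $u$ and $M$ are Lipschitz. The factor is $\lesssim m^{r+1}\le m^n$.
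\end{itemize}
Using \eqref{eqIterate} for $\Beurling^m_\Omega f$ and $\Beurling^m_\Omega D^\alpha f$, we conclude that
$$\norm{\Beurling^m_\Omega f}_{W^{n,p}(\Omega)}\lesssim m^2\norm{f}_{W^{n,p}(\Omega)}+m^{n+1}\big(\norm{N}+m^{n-1}\big)\Theta(f).$$
If $f=1$ near $\overline\Omega$, then $\Theta(f)=1$, and we obtain the first assertion. If $p>2$, then $\Theta(f)\lesssim\norm{f}_{W^{n,p}(\Omega)}$ by \eqref{eqTrace} and \eqref{eqEmbedding}, and the second assertion follows by density.
\end{proof}

\begin{remark}
Prats also considers the kernels $z^{\gamma_1}\bar z^{\gamma_2}$ with $\gamma\in\Z^2\setminus\{(-1,-1)\}$ and $\ell=\gamma_1+\gamma_2+2\ge0$. Each distributional derivative of order $\ell$ of such a kernel is a linear combination of the Dirac mass and the kernel of some $\Beurling^m$ or its conjugate. So Theorem \ref{thmIterates} also shows that, for $p>2$, the corresponding truncated operators map $W^{n,p}(\Omega)$ into $W^{n+\ell,p}(\Omega)$.
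\end{remark}

\begin{thebibliography}{DGW23}

\bibitem[AIM09]{AIM} K. Astala, T. Iwaniec and G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

\bibitem[CMO13]{CMO} V. Cruz, J. Mateu and J. Orobitg. Beltrami equation with coefficient in Sobolev and Besov spaces. \emph{Canad. J. Math.} 65 (2013), 1217--1235.

\bibitem[CT12]{CT} V. Cruz and X. Tolsa. Smoothness of the Beurling transform in Lipschitz domains. \emph{J. Funct. Anal.} 262 (2012), 4423--4457.

\bibitem[DGW23]{DGW} F. Di Plinio, A. W. Green and B. D. Wick. Wavelet resolution and Sobolev regularity of Calder\'on-Zygmund operators on domains. arXiv:2304.13909.

\bibitem[Gag57]{Gag} E. Gagliardo. Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili. \emph{Rend. Sem. Mat. Univ. Padova} 27 (1957), 284--305.

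\bibitem[Mey81]{Mey} Y. Meyer. Remarques sur un th\'eor\`eme de J.-M. Bony. \emph{Rend. Circ. Mat. Palermo (2)}, Suppl. 1 (1981), 1--20.

\bibitem[PZ22]{PZ} Y. Pan and Y. Zhang. Weighted Sobolev estimates of the truncated Beurling operator. arXiv:2210.02613.

\bibitem[Pra17]{Pra} M. Prats. Sobolev regularity of the Beurling transform on planar domains. \emph{Publ. Mat.} 61 (2017), 291--336. arXiv:1507.04334.

\bibitem[Pra19]{PraQC} M. Prats. Sobolev regularity of quasiconformal mappings on domains. \emph{J. Anal. Math.} 138 (2019), 513--562. arXiv:1507.04332.

\bibitem[PT15]{PT} M. Prats and X. Tolsa. A $T(P)$ theorem for Sobolev spaces on domains. \emph{J. Funct. Anal.} 268 (2015), 2946--2989.

\bibitem[ST87]{ST} H.-J. Schmeisser and H. Triebel. \emph{Topics in Fourier Analysis and Function Spaces}. Wiley, 1987.

\bibitem[Ste70]{Ste} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

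\bibitem[Tol13]{Tol} X. Tolsa. Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform. \emph{J. Math. Pures Appl.} 100 (2013), 137--165. arXiv:1201.5403.

\bibitem[Vek62]{Vek} I. N. Vekua. \emph{Generalized Analytic Functions}. Pergamon Press, 1962.

\bibitem[WZ26]{WZ} H. Wei and M. Zinsmeister. Fractional Besov-Sobolev spaces on chord-arc curves. arXiv:2601.01348.

\end{thebibliography}
\end{document}
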